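\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\Mat}{\mathbb{M}_2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[HNN Extensions and Amalgamated Free Products]{A direct approach to HNN extensions, amalgamated free products and central sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Ueda. The first identifies the $2\times2$ matrices over an HNN extension with an amalgamated free product, for von Neumann algebras and for reduced and universal $C^*$-algebras. Its reduced cases are read off from one matrix product. The second computes the center, the central sequences and the center of the core of an HNN extension of von Neumann algebras. We obtain it, independently of the first, from the Cauchy--Schwarz inequality.
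\end{abstract}

\maketitle

\section*{Introduction}

This note returns to Ueda's paper \cite{U06}, whose main result states that an HNN extension $M$ of an operator algebra $N$ by an embedding $\theta:D\to N$ is a corner of an amalgamated free product of $\Mat(N)$ and $\Mat(D)$. For equivalence relations this had been noticed by Gaboriau \cite{Ga} and Paulin \cite{Pa}. The principal application, \cite[Theorem 3.3]{U06}, determines the center of $M$, its central sequences and the center of its core. We prove both results at full strength from the two conditions that define an HNN extension.

The proof of the first result in \cite{U06} reopens the construction of \cite[\S3]{U05}. That construction needs the conditional expectation onto a free component, and it expands reduced words into alternating words case by case. Other models of HNN extensions have appeared since: a Fock space model in the tracial case \cite{FV}, and an embedding into a different amalgamated free product \cite{GKPT}. We keep Ueda's matrices but argue in the opposite direction. Inside $\Mat(M)$ the entries of an alternating product are already sums of reduced words, so freeness can be read off. No model is needed, and the expectation onto the free component comes out of the proof. The gain here is modest, since the original argument is itself elementary.

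The gain is larger for the second result. Its proof in \cite{U06} passes to the amalgamated free product and invokes the commutator inequality \cite[Proposition 5]{U03}, which descends from Popa's asymptotic orthogonality method. That method was developed further in \cite{U13}. Its recent form \cite[Proposition 2.1]{GGKLN} uses a splitting of the $L^2$-space into five parts, a Hilbert space ultrapower, Connes cocycles and analytic elements. Houdayer and Isono \cite{HI} have a different approach, through relative amenability and deformation/rigidity. We use none of these tools. We split a central sequence algebraically as $d+y+uzu^*$, where $u$ is the stable unitary. By Cauchy--Schwarz, each of $y$ and $z$ produces a positive element $h\in N$ obeying an inequality of Pimsner--Popa type \cite{PP}, and Ueda's hypothesis forces $h=0$. This is possible because that hypothesis makes $N$ large over both $D$ and $\theta(D)$. The works just cited need only one large free component, and we do not recover them.

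Some of the ideas are old. Sorting words by their first letter goes back to Murray and von Neumann \cite{MvN}; see \cite[Lemma 6.1]{Io} for central sequences in tracial amalgamated free products. The second identity in \eqref{orth} below is the HNN form of a familiar relation for such first-letter subspaces, found for instance in \cite[Proposition 3.2.2]{Ha}. Cutting by a partition into small projections is a technique of Popa \cite{Po}.

Definitions and quoted facts are collected in \S1. The identification with an amalgamated free product is proved in \S2. In \S3, which does not use \S2, we treat central sequences, and then deduce the results of \cite{U06} on Cartan subalgebras. The applications to simplicity and $K$-theory in \cite{U06} are not discussed.

\section{HNN extensions}

All algebras, inclusions and homomorphisms are unital. Let $N\supseteq D$ and an injective $*$-homomorphism $\theta:D\to N$ be given. Write $D_+=D$ and $D_-=\theta(D)$, and for a unitary $u$ write $u^+=u$ and $u^-=u^*$.

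\subsection{von Neumann Algebra Setup}
Here algebras are $\sigma$-finite von Neumann algebras, maps are normal, and conditional expectations are faithful. Fix conditional expectations $E_\e:N\to D_\e$ for $\e=\pm$, and put $N_\e^\circ=\Ker E_\e$. A word
\[
w=u^{\e_0}n_1u^{\e_1}\cdots n_\ell u^{\e_\ell}\qquad(\ell\ge0,\ n_j\in N)
\]
is \emph{reduced} if $n_j\in N^\circ_{\e_j}$ whenever $\e_{j-1}\ne\e_j$. The \emph{HNN extension} \cite{U05} consists of an algebra $M$ generated by $N$ and a unitary $u$, together with a conditional expectation $E:M\to N$, such that
\begin{itemize}
\item[(A)] $u\theta(d)u^*=d$ for all $d\in D$;
\item[(M)] $E$ vanishes on reduced words.
\end{itemize}
The definition is symmetric under interchanging the signs and replacing $(\theta,u)$ by $(\theta^{-1},u^*)$.

Given conditional expectations $F_i:P_i\to Q$, $i=1,2$, their \emph{amalgamated free product} is an algebra generated by copies of $P_1,P_2$ that agree on $Q$, together with a conditional expectation onto $Q$ that extends $F_1,F_2$ and vanishes on alternating products of elements of $\Ker F_1$ and $\Ker F_2$. It exists, and is unique up to an isomorphism respecting the two copies and the expectation; see \cite[\S5]{Vo} and \cite[\S2]{U99}.

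We write $\|x\|_\phi=\phi(x^*x)^{1/2}$, and $N_\phi$ for the centralizer of a state $\phi$. Let $M^\omega$ be the Ocneanu ultrapower along a free ultrafilter $\omega$ on $\mathbb N$. Its elements are represented by bounded sequences, modulo those tending to $0$ $*$-strongly along $\omega$. A faithful normal state $\psi$ on $M$ induces a faithful state $\psi^\omega((x_k))=\lim_\omega\psi(x_k)$. A conditional expectation $F:M\to D$, applied termwise, induces $F^\omega:M^\omega\to D^\omega$.

\subsection{Modular Theory}\label{core}
This subsection is needed only for statements about cores. Each faithful normal state $\phi$ on $N$ realizes the core $\wt N$ as
$N\rtimes_{\sigma^\phi}\mathbf R\subseteq N\bar\otimes B(L^2(\mathbf R))$,
where $v\in N_\phi$ acts as $v\otimes1$. By Connes' cocycle theorem, any two realizations are isomorphic by a map fixing $N$ \cite{Ta}.

Fix a faithful normal state $\varphi$ on $D$ and set $\psi_+=\varphi\circ E_+$ and $\psi_-=\varphi\circ\theta^{-1}\circ E_-$. Let $\wt M\supseteq\wt N$ be the cores formed with $\psi_+\circ E$ and $\psi_+$, with canonical unitaries $\lambda_+(t)$. Put
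\[
\lambda_-(t)=[D\psi_-:D\psi_+]_t\,\lambda_+(t),\qquad
\wt D_\e=\big(D_\e\cup\lambda_\e(\mathbf R)\big)''.
\]
The expectations extend to $\wt E:\wt M\to\wt N$ and $\wt E_\e:\wt N\to\wt D_\e$; in the realization given by $\psi_\e$, the latter is the restriction of $E_\e\otimes\Id$. The map $\theta$ extends to $\wt\theta:\wt D_+\to\wt D_-$ with $\wt\theta(\lambda_+(t))=\lambda_-(t)$. As in \cite{U06}, we use that $(\wt M,\wt E,u)$ is the HNN extension of $\wt N$ by $\wt\theta$ with respect to $\wt E_\pm$ \cite[\S4]{U05}.

\subsection{$C^*$-Algebra Setup}
The \emph{reduced} HNN extension and amalgamated free product are defined by the same conditions, with all conditional expectations now required to be \emph{non-degenerate}. This means that the GNS representation is faithful, or equivalently that the kernel contains no non-zero two-sided ideal. The amalgamated free product again exists and is unique \cite[\S5]{Vo}, \cite[Theorem 4.7.2]{BO}.

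The \emph{universal} versions involve no expectations. The HNN extension is the universal $C^*$-algebra generated by $N$ and a unitary satisfying (A). The amalgamated free product is universal for pairs of representations of $P_1,P_2$ that agree on $Q$.

\section{Ueda's observation}

Index $2\times2$ matrices by the signs $+,-$, with matrix units $e_{\e\delta}$. Embed $D\oplus D$ into $\Mat(N)$ and $\Mat(D)$ by
\[
\iota_\theta(d,d')=\diag(d,\theta(d')),\qquad \iota_1(d,d')=\diag(d,d').
\]
Except in the universal setup, equip these inclusions with the expectations
\[
E_\theta(a)=\diag\big(E_+(a_{++}),E_-(a_{--})\big),\qquad E_1(b)=\diag(b_{++},b_{--}).
\]
Let $\mathcal M$ be the resulting amalgamated free product, $j_\theta$ and $j_1$ the embeddings of its components, and $\mathcal E$ its expectation when there is one. Let $M$ be the HNN extension in the same setup, and define $\rho:\Mat(D)\to\Mat(M)$ by
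\[
\rho(b)=\diag(1,u^*)\,b\,\diag(1,u).
\]

\begin{theorem}[{\cite[Propositions 2.1, 2.2 and 2.4]{U06}}]\label{main}
In each of the three setups there is a $*$-isomorphism $\Phi:\mathcal M\to\Mat(M)$ with $\Phi\circ j_\theta=\Id$ and $\Phi\circ j_1=\rho$. In particular,
\[
\Phi\big(j_1(e_{+-})j_\theta(e_{-+})\big)=ue_{++},
\]
and $M$ is the compression of $\mathcal M$ by $j_\theta(e_{++})$. In the von Neumann and reduced setups, $\mathcal E_\theta=\Phi^{-1}\circ(E\otimes\Id)\circ\Phi$ is the unique conditional expectation onto $j_\theta(\Mat(N))$ with $\mathcal E\circ\mathcal E_\theta=\mathcal E$.
\end{theorem}

Condition (A) says that $\rho\circ\iota_1=\iota_\theta$. Moreover, $\Mat(N)$ and $\rho(e_{+-})=ue_{+-}$ generate $\Mat(M)$. It remains to check freeness or universality.

\subsection{von Neumann Algebra and Reduced $C^*$-Algebra Setups}
We have $\rho(\Ker E_1)=QW$, where
\[
Q=\begin{bmatrix}D_+&0\\0&D_-\end{bmatrix},\qquad
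W=\begin{bmatrix}0&u\\u^*&0\end{bmatrix}=\sum_\e u^\e e_{\e,-\e}.
\]
For $\ell\ge0$ and $a_1,\dots,a_\ell\in\Ker E_\theta$, matrix multiplication gives
\begin{equation}\label{product}
Wa_1W\cdots a_\ell W=\sum_{\e_0,\dots,\e_\ell}
u^{\e_0}(a_1)_{-\e_0,\e_1}u^{\e_1}\cdots(a_\ell)_{-\e_{\ell-1},\e_\ell}u^{\e_\ell}\;e_{\e_0,-\e_\ell}.
\end{equation}
When $\e_{j-1}\ne\e_j$, the entry taken from $a_j$ is the diagonal entry $(a_j)_{\e_j\e_j}\in N^\circ_{\e_j}$. So every word on the right is reduced, and $G=E\otimes\Id$ kills \eqref{product}. Now $\Ker E_\theta$ is a $Q$-bimodule and $G$ is an $\Mat(N)$-bimodule map. Hence $G$ kills every alternating product from $\Ker E_\theta$ and $QW$ that has a factor in $QW$. Therefore $F=E_\theta\circ G$ extends both given expectations and kills all alternating products.

In the von Neumann setup $F$ is faithful and normal. In the $C^*$-setup it is non-degenerate: if $F$ kills an ideal $\Mat(J)$, then $E_+$ kills the ideal $E(J)$ of $N$, so $E(J)=0$ and $J=0$. Thus $(\Mat(M),F)$ is the amalgamated free product, which gives $\Phi$.

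Clearly $F\circ G=F$. If $G'$ is another expectation onto $\Mat(N)$ with $F\circ G'=F$, then $E_\theta\big(a(G(x)-G'(x))b\big)=0$ for all $a,b\in\Mat(N)$ and all $x$. Hence $G'=G$. \qed

\subsection{Universal $C^*$-Algebra Setup}\label{univ}
Let $\alpha$ and $\beta$ be representations of $\Mat(N)$ and $\Mat(D)$ on one Hilbert space, with $\alpha\circ\iota_\theta=\beta\circ\iota_1$. Write the space as $K\oplus K$ so that $\alpha=\pi\otimes\Id$. As $\beta(e_{\e\e})=e_{\e\e}$, we have $\beta(e_{+-})=ve_{+-}$ for a unitary $v$ on $K$. Applying $\beta$ to $e_{+-}(de_{--})e_{-+}=de_{++}$ gives $v\pi(\theta(d))v^*=\pi(d)$. So $\pi$ extends to $M$ with $\pi(u)=v$. Then $\pi\otimes\Id$ extends $\alpha$, and $(\pi\otimes\Id)\circ\rho=\beta$, because both sides agree on the diagonal and on $e_{+-}$. This is the required universal property. \qed

\begin{remark}
Theorem \ref{main} starts from a given HNN extension, but no work is concealed in its existence: read backwards, \eqref{product} recovers Ueda's construction. Represent the von Neumann or reduced product $\mathcal M$ faithfully. As in \S\ref{univ}, $\mathcal M=\Mat(L)$, where $L$ is generated by $N$ and a unitary satisfying (A). An amalgamated free product has an $\mathcal E$-preserving expectation onto its first component, which kills the alternating products involving the second \cite[Lemma 1.1]{BD}, \cite[\S2]{U13}. Being an $\Mat(\mathbf C)$-bimodule map, it has the form $E\otimes\Id$, and $E$ is faithful or non-degenerate because $\mathcal E$ is. Taking $a_j=n_je_{-\e_{j-1},\e_j}$ in \eqref{product} gives (M).
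\end{remark}

\section{Factoriality and type classification}

\subsection{General Results}
From now on $(M,E,u)$ is an HNN extension of von Neumann algebras.

\begin{assumption}\label{haar}
For each sign $\e$ there are a faithful normal state $\phi_\e$ on $N$ and a unitary $v_\e\in N_{\phi_\e}$ with $E_\e(v_\e^j)=0$ for all integers $j\ne0$.
\end{assumption}

This is \cite[Assumption 3.1]{U06} without the requirement $\phi_\e=\phi_\e\circ E_\e$, which we shall not need. The assumption is not used until Theorem \ref{center}.

Let $M_0$ be the $*$-algebra generated by $N$ and $u$. Let $X_\e$ be the span of the elements $wn$, where $n\in N$ and $w$ is a reduced word beginning with $u^\e$. Products of subspaces will denote linear spans.

\begin{lemma}\label{words}
Every $x\in M_0$ can be written as
\[
x=d+y+uzu^*,\qquad d\in D,\quad y\in X_+,\quad z\in X_-.
\]
In any such expression $d=E_+(E(x))$, and
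\begin{equation}\label{orth}
E(y^*x)=E(y^*y),\qquad E(y^*ny)=E(y^*E_+(n)y)\quad(n\in N).
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be reduced and begin with $u^\e$. If it ends with $u^\delta$, then $wnu^\delta$ is reduced. If it ends with $u^{-\delta}$, then $w(n-E_\delta(n))u^\delta$ is reduced, and the remaining term shortens because $u^{-\delta}D_\delta u^\delta=D_{-\delta}$. The first letter is lost only when $w=u^\e$ and $\delta=-\e$. Hence
\begin{equation}\label{right}
X_\e u^\e\subseteq X_\e,\qquad X_\e u^{-\e}\subseteq X_\e+D_\e.
\end{equation}
Since $D_-u^*=u^*D\subseteq X_-$, this gives $X_-=u^*D+X_-u^*$, that is, $uX_-=D+uX_-u^*$. The space $X_++uX_-$ therefore contains $D$, and it contains $uD_-\subseteq X_+$. By \eqref{right} it is stable under right multiplication by $u$ and $u^*$, as well as by $N$. So it equals $M_0$, which proves the decomposition.

Let $w,w'$ be reduced, with $w$ beginning with $u$. If $w'$ begins with $u^*$, then $w^*uw'$ is reduced, being $w^*$ and $w'$ joined along a common letter $u^*$. If $w'$ begins with $u$ and $n\in N_+^\circ$, then $w^*nw'$ is reduced. So $E$ kills $X_+^*uX_-$ and $X_+^*N_+^\circ X_+$. As $x-y\in uX_-$, this is \eqref{orth}.

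Finally, deleting the first letter shows that $uX_-=N+NX_-+N_+^\circ X_+$. By \eqref{right} and (M) we get $E(uzu^*)\in N_+^\circ D=N_+^\circ$. Also $E(y)=0$, so $E_+(E(x))=d$.
\end{proof}

By symmetry, the lemma applies with the signs interchanged to $u^*xu=\theta(d)+z+u^*yu$. In particular,
\begin{equation}\label{conj}
E_-(E(u^*xu))=\theta\big(E_+(E(x))\big)\qquad(x\in M_0).
\end{equation}

Let us say that $E_\e$ is \emph{nowhere of finite index} if $h=0$ is the only positive element of $N$ such that
\begin{equation}\label{PP}
\|qhq\|\le\|E_\e(q)\|\qquad\text{for every projection }q\in N.
\end{equation}
For scalar $h$, this is a form of the Pimsner--Popa inequality.

\begin{proposition}\label{key}
If $E_+$ and $E_-$ are nowhere of finite index, then
\begin{align}
M'\cap M^\omega&=\{x\in D^\omega\cap\theta^\omega(D^\omega)\cap N':\theta^\omega(x)=x\},\label{seq}\\
\mathcal Z(M)&=\{x\in D\cap\theta(D)\cap N':\theta(x)=x\}.\label{cen}
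\end{align}
\end{proposition}

\begin{proof}
Let $x\in M'\cap M^\omega$. After scaling, Kaplansky's density theorem lets us represent $x$ by contractions $x_k\in M_0$. Write $x_k=d_k+y_k+uz_ku^*$ as in Lemma \ref{words}. The first identity in \eqref{orth} gives $E(y_k^*y_k)\le E(x_k^*x_k)\le1$, so the $\sigma$-weak limit $h=\lim_\omega E(y_k^*y_k)$ exists in $N$.

Take a projection $q\in N$ and any normal state $\phi$ on $N$, extended to $M$ by $E$. By \eqref{orth} and Cauchy--Schwarz,
\begin{align*}
\|y_kq\|_\phi^2=\phi(qy_k^*x_kq)
&=\phi\big((y_kq)^*[x_k,q]\big)+\phi\big((qy_kq)^*x_k\big)\\
&\le\|y_kq\|_\phi\,\big(\|[x_k,q]\|_\phi+\|E_+(q)\|^{1/2}\big),
\end{align*}
since $\|qy_kq\|_\phi^2=\phi(qy_k^*E_+(q)y_kq)\le\|E_+(q)\|\,\|y_kq\|_\phi^2$. The commutator tends to $0$ strongly along $\omega$, so $\phi(qhq)=\lim_\omega\|y_kq\|_\phi^2\le\|E_+(q)\|$. As $\phi$ and $q$ are arbitrary, $h$ satisfies \eqref{PP}, and $h=0$. The sequence $(u^*x_ku)$ also represents $x$, so by symmetry $\lim_\omega E(z_k^*z_k)=0$.

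Put $\psi=\varphi\circ E_+\circ E$, with $\varphi$ a faithful normal state on $D$. Then $\|y_k\|_\psi\to0$ along $\omega$, and by \eqref{conj} also
\[
\|uz_ku^*\|_\psi^2=\varphi\circ\theta^{-1}\circ E_-\big(E(z_k^*z_k)\big)\longrightarrow0.
\]
Thus $\lim_\omega\|x_k-d_k\|_\psi=0$, that is, $x=(E_+\circ E)^\omega(x)\in D^\omega$. If $x\in\mathcal Z(M)$, this reads $x=E_+(E(x))\in D$. For every $x\in D^\omega$ we have $u^*xu=\theta^\omega(x)$. Both formulas follow, because $N$ and $u$ generate $M$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{U06}}]\label{center}
Under Assumption \ref{haar}, formulas \eqref{seq} and \eqref{cen} hold, and
\begin{equation}\label{corecen}
\mathcal Z(\wt M)=\{x\in\wt D_+\cap\wt\theta(\wt D_+)\cap\wt N':\wt\theta(x)=x\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $h\ge0$ satisfy \eqref{PP}. Cut the circle into $m$ equal arcs, and let $q_1,\dots,q_m\in N_{\phi_\e}$ be the corresponding spectral projections of $v_\e$. For each normal state $\chi$ on $D_\e$, the distribution of $v_\e$ under $\chi\circ E_\e$ is Haar measure. Hence $E_\e(q_i)=1/m$, so $q_ihq_i\le q_i/m$ and
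\[
\phi_\e(h)=\sum_{i=1}^m\phi_\e(q_ihq_i)\le\frac1m.
\]
Thus $h=0$, and Proposition \ref{key} applies.

Assumption \ref{haar} passes to the core with the same unitaries. Indeed, $\wt E_\e$ extends $E_\e$. In the realization of $\wt N$ given by $\phi_\e$, the unitary $v_\e$ acts as $v_\e\otimes1$, so it centralizes the restriction of $\phi_\e\otimes\mu$ for any faithful normal state $\mu$ on $B(L^2(\mathbf R))$. Now \eqref{corecen} is \eqref{cen} for the HNN extension $\wt M$.
\end{proof}

\subsection{The Cartan Subalgebra Case}
In \cite{U06} this case requires constructing the unitaries of Assumption \ref{haar}. We can test \eqref{PP} directly instead, and regularity of the subalgebras plays no role.

\begin{lemma}\label{masa}
If $N$ has no type I summand and $D_\e$ is maximal abelian in $N$, then $E_\e$ is nowhere of finite index.
\end{lemma}

\begin{proof}
The positive solutions of \eqref{PP} form a $\sigma$-weakly compact convex set, invariant under conjugation by the unitaries of $D_\e$. Suppose that it contains $h\ne0$. By the Markov--Kakutani theorem, the closed convex hull of the orbit of $h$ contains a fixed point. This point lies in $D_\e$, and it equals $E_\e(h)\ne0$ since $E_\e$ is constant on the hull. So $\delta p$ solves \eqref{PP} for some $\delta>0$ and some non-zero projection $p\in D_\e$.

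For each $m$ there are non-zero orthogonal projections $p_1,\dots,p_m\in D_\e p$ with the same central support in $N$. To pass from $m$ to $m+1$, note that $p_mNp_m$ is not abelian, so its maximal abelian subalgebra $D_\e p_m$ contains a non-central projection $r$. The central supports of $r$ and $p_m-r$ have a non-zero product $c\in\mathcal Z(N)\subseteq D_\e$. Now take $cp_1,\dots,cp_{m-1},cr,c(p_m-r)$.

By comparison of projections, there are partial isometries $s_1,\dots,s_m\in N$ with a common non-zero initial projection and $s_is_i^*\le p_i$. Then $q=\frac1m\sum_{i,j}s_is_j^*$ is a non-zero projection under $p$. Since $D_\e$ is abelian, $E_\e(s_is_j^*)=p_iE_\e(s_is_j^*)p_j=0$ for $i\ne j$. Hence $E_\e(q)\le\frac1m\sum_ip_i$, and \eqref{PP} gives $\delta\le1/m$ for every $m$, a contradiction.
\end{proof}

The next statement contains \cite[Theorem 3.5]{U06}. For closely related results on amalgamated free products over type I algebras, see \cite[Theorems A and C]{HI}.

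\begin{theorem}\label{cartan}
If $N$ has no type I summand and both $D$ and $\theta(D)$ are maximal abelian in $N$, then \eqref{seq} holds, and
\[
\mathcal Z(M)=\{x\in\mathcal Z(N):\theta(x)=x\},\qquad
\mathcal Z(\wt M)=\{x\in\mathcal Z(\wt N):\wt\theta(x)=x\}.
\]
\end{theorem}

\begin{proof}
The core of a semifinite algebra is its tensor product with $L^\infty(\mathbf R)$, and that of a type III algebra is of type II$_\infty$ \cite[Theorem XII.1.1]{Ta}. So $\wt N$ has no type I summand. In the realization given by $\psi_\e$, the algebra $D_\e$ acts as $D_\e\otimes1$, and $\wt D_\e$ is abelian. An element of $\wt N$ commuting with $D_\e$ lies in $D_\e\bar\otimes B(L^2(\mathbf R))$, so it is fixed by $\wt E_\e$. Thus $\wt D_\e$ is maximal abelian. Apply Lemma \ref{masa} and Proposition \ref{key} to $M$ and to $\wt M$, and recall that a maximal abelian subalgebra contains the center.
\end{proof}

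\begin{corollary}
If in addition $(N_{\psi_+})'\cap N=\mathbf C1$, then
\[
T(M)=\{t\in T(N):[D\psi_-:D\psi_+]_t=1\}.
\]
\end{corollary}

\begin{proof}
Suppose that $\sigma_t^{\psi_+\circ E}=\operatorname{Ad}w$ for a unitary $w\in M$. Then $w$ is in the centralizer, so $w^*\lambda_+(t)\in\mathcal Z(\wt M)\subseteq\wt N$. Hence $w=\wt E(w)\in N$. As $w$ commutes with $N_{\psi_+}$, it is a scalar. So $t\in T(M)$ if and only if $\lambda_+(t)\in\mathcal Z(\wt M)$. Likewise $t\in T(N)$ if and only if $\lambda_+(t)\in\mathcal Z(\wt N)$. Conclude by Theorem \ref{cartan} and $\wt\theta(\lambda_+(t))=\lambda_-(t)$.
\end{proof}

This is the formula of \cite[Theorem 3.7]{U06}. There $D$ is a Cartan subalgebra of a factor $N$ of type II$_1$ or III$_\lambda$ with $\lambda\ne0$, and a state $\varphi$ with $(N_{\psi_+})'\cap N=\mathbf C1$ is supplied by \cite[Lemma 4.2]{U99}. That existence statement concerns only the pair $N\supseteq D$, and we have not reproved it.

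\begin{thebibliography}{99}

\bibitem{BD} E.~Blanchard and K.~Dykema, Embeddings of reduced free products of operator algebras, Pacific J. Math. 199 (2001), 1--19.

\bibitem{BO} N.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{FV} P.~Fima and S.~Vaes, HNN extensions and unique group measure space decomposition of II$_1$ factors, Trans. Amer. Math. Soc. 364 (2012), 2601--2617.

\bibitem{Ga} D.~Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, Invent. Math. 139 (2000), 41--98.

\bibitem{GKPT} D.~Gao, S.~Kunnawalkam Elayavalli, G.~Patchell and L.~Teryoshin, Selfless reduced amalgamated free products and HNN extensions, arXiv:2604.06982.

\bibitem{GGKLN} A.~Garcia Guinto, F.~E.~Giritlioglu, R.~Kumar R., Y.~Lee and B.~Nelson, Irreducibility and weak spectral gap in free product von Neumann algebras, arXiv:2608.21270.

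\bibitem{Ha} K.~Hasegawa, Bass--Serre trees of amalgamated free product $C^*$-algebras, arXiv:1609.08837.

\bibitem{HI} C.~Houdayer and Y.~Isono, Factoriality, Connes' type III invariants and fullness of amalgamated free product von Neumann algebras, arXiv:1712.01747.

\bibitem{Io} A.~Ioana, Cartan subalgebras of amalgamated free product II$_1$ factors, arXiv:1207.0054.

\bibitem{MvN} F.~J.~Murray and J.~von Neumann, On rings of operators IV, Ann. of Math. 44 (1943), 716--808.

\bibitem{Pa} F.~Paulin, Propri\'et\'es asymptotiques des relations d'\'equivalences mesur\'ees discr\`etes, Markov Process. Related Fields 5 (1999), 163--200.

\bibitem{PP} M.~Pimsner and S.~Popa, Entropy and index for subfactors, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Po} S.~Popa, Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras, J. Operator Theory 9 (1983), 253--268.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

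\bibitem{U99} Y.~Ueda, Amalgamated free product over Cartan subalgebra, Pacific J. Math. 191 (1999), 359--392.

\bibitem{U03} Y.~Ueda, Fullness, Connes' $\chi$-groups, and ultra-products of amalgamated free products over Cartan subalgebras, Trans. Amer. Math. Soc. 355 (2003), 349--371.

\bibitem{U05} Y.~Ueda, HNN extensions of von Neumann algebras, J. Funct. Anal. 225 (2005), 383--426.

\bibitem{U06} Y.~Ueda, A relationship between HNN extensions and amalgamated free products in operator algebras, arXiv:math/0601706 (whose numbering we follow). Revised as: Remarks on HNN extensions in operator algebras, Illinois J. Math. 52 (2008), 705--725.

\bibitem{U13} Y.~Ueda, Some analysis on amalgamated free products of von Neumann algebras in non-tracial setting, arXiv:1203.1806.

\bibitem{Vo} D.~Voiculescu, Symmetries of some reduced free product $C^*$-algebras, Lecture Notes in Math. 1132, Springer, 1985, 556--588.

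\end{thebibliography}

\end{document}
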